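\documentclass[amsmath,amssymb]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}

\begin{document}

\title{Pitch selection and locking of diffusion patterns around a screw dislocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A scalar field diffusing along a cylinder that contains a screw dislocation forms a helical pattern. Its pitch has been reported, from simulations, to equal the Burgers vector $b=2\pi\beta$. We determine this pitch analytically. With a core of radius $R_0>0$ and an outer radius $R_1$, it is $2\pi(\beta+\ell^2/\beta)$ with $R_0<\ell<R_1$, so that it exceeds $b$ and diverges when the defect is removed. For a line defect, the pattern that survives at long times undergoes a locking transition: its pitch equals $b$ if and only if $\beta\geq R_1$. We obtain the long-time field on both sides of the transition and at the threshold, and a form of the locking criterion valid for any cross-section. We also derive the sign of the angular momentum of the heat flow and a sharp bound on its size.
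\end{abstract}

\maketitle

\section{Introduction}

This paper determines the pitch of the helical pattern that a screw dislocation imprints on a diffusing scalar field. In the geometric theory of defects, the dislocation enters through a metric that couples rotations about its axis to translations along it. This description has been applied to heat conduction~\cite{Fumeron} and to particle diffusion in crystals~\cite{Bausch}, and the same metric occurs for chiral cosmic strings~\cite{Galtsov}. We call the field a temperature throughout.

Manapany, Moueddene, Berche and Fumeron~\cite{MMBF} solved the corresponding heat equation numerically in a hollow cylinder. They observed that an asymmetric heater produces a helix, measured the spacing of its maxima, and concluded that the pitch is exactly the Burgers vector $b$. They also found that the heat flow carries an angular momentum whose sign is opposite to that of $b$ and whose size is not monotonic in $b$.

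The analytical work known to us concerns other questions. The heat kernel of a line defect in unbounded space is available as a sum over Bessel modes~\cite{Pontual,Inomata}. The link between axial displacement and Brownian winding has been used for random arrays of dislocations~\cite{Gurarie}. The winding angle has Cauchy statistics around a point~\cite{Spitzer,Franchi} and Gaussian statistics in an annulus~\cite{Comtet,Wen,Geng}. These winding laws govern the spreading of the azimuthally averaged temperature, which contains no helix. We know of no derivation of the pitch.

In section II we set up the model, bound its radial spectrum and write down its propagator. In section III we show that the law of Ref.~\cite{MMBF} has to be replaced by
\begin{equation}
P(\ell)=2\pi\left(\beta+\frac{\ell^2}{\beta}\right),\qquad \beta=\frac{b}{2\pi},
\label{pitch}
\end{equation}
where $\ell$ is a length between the core radius and the outer radius, which we identify. We then show that the equality $P=b$ holds at long times for a line defect in a cylinder of radius $R_1$ if and only if $\beta\geq R_1$. This locking transition is our main result. We describe its rounding by a finite core and extend its criterion to arbitrary cross-sections. Section IV gives an exact formula for the angular momentum, and the last section discusses the range of validity. No numerical computation is used.

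\section{The geometric model}

\subsection{Diffusion equation and definition of the pitch}

The metric is $dl^2=dr^2+r^2d\theta^2+(dz+\beta d\theta)^2$, with volume element $r\,dr\,d\theta\,dz$. We take $\beta>0$, the other sign being the mirror image, and rescale time so that the diffusivity is one. With $\Delta_r=r^{-1}\partial_r r\partial_r$, the heat equation of Ref.~\cite{MMBF} is
\begin{equation}
\partial_tT=\Delta_rT+\frac{1}{r^2}(\partial_\theta-\beta\partial_z)^2T+\partial_z^2T
=\Delta_rT+G(\partial_z-\gamma\partial_\theta)^2T+\frac{\partial_\theta^2T}{r^2+\beta^2},
\label{heat}
\end{equation}
where
\begin{equation}
G(r)=1+\frac{\beta^2}{r^2},\qquad \gamma(r)=\frac{\beta}{r^2+\beta^2}=\frac{2\pi}{P(r)} .
\end{equation}
The heat flux through a section $z=\mathrm{const}$ is $q^z=-\kappa G(\partial_z-\gamma\partial_\theta)T$, with $\kappa$ the conductivity. The medium fills $R_0<r<R_1$, its lateral walls are adiabatic ($\partial_rT=0$), and we write $\lambda=\ln(R_1/R_0)$. We assume $R_0>0$ unless we speak of a \emph{line defect}. This means $R_0=0$ and $\lambda=\infty$, with fields of finite Dirichlet energy.

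Expand $T=\sum_nT_ne^{in\theta}$. If $T_n$ has phase $\phi$, the crests of this harmonic are the curves $n\theta+\phi=\mathrm{const}$. When $\phi$ grows with $z$ at the rate $k$, they are helices of pitch $2\pi n/k$. For $n=1$ this is the spacing of the maxima along a line parallel to the axis.

\subsection{Radial spectrum}

On a field proportional to $e^{in\theta+ikz}$, the right-hand side of (\ref{heat}) acts as $-(k^2+H_\nu)$, with
\begin{equation}
H_\nu=-\Delta_r+\frac{\nu^2}{r^2},\qquad \nu=n-\beta k .
\end{equation}
Let $\mu(\nu)$ be the lowest eigenvalue of $H_\nu$ and $f_\nu>0$ its eigenfunction, normalized in $L^2(r\,dr)$. The eigenvalue is simple, even in $\nu$ and strictly increasing in $|\nu|$. By perturbation theory~\cite{Kato} it is analytic in $\nu$, except at $\nu=0$ for the line defect. Dots will denote derivatives with respect to $\nu$. The Hellmann--Feynman formula gives
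\begin{equation}
\dot\mu=\frac{2\nu}{\ell[f_\nu]^2},\qquad
\ell[f]^2=\frac{\int|f|^2\,r\,dr}{\int|f|^2\,r^{-1}dr}\in(R_0^2,R_1^2).
\label{HF}
\end{equation}

We shall need the following bounds on $x=\mu R_1^2$, for $\nu>0$ and $0<\lambda\leq\infty$:
\begin{equation}
2\nu\tanh\nu\lambda\;\leq\; x(\nu)\;\leq\;\frac{2\nu(1+\nu)\tanh\nu\lambda}{1-e^{-2\lambda}} .
\label{bounds}
\end{equation}
For $\lambda=\infty$ they are classical (Ref.~\cite{Watson}, \S15.3). To prove them in general, use $\tau=\ln(r/R_1)\in(-\lambda,0)$, in which
\begin{equation}
-f''+\nu^2f=xe^{2\tau}f,\qquad f'(-\lambda)=f'(0)=0 .
\label{log}
\end{equation}
The function $f''$ changes sign once, from positive to negative, so $f$ is increasing. Let $\varphi=\cosh\nu(\tau+\lambda)/\cosh\nu\lambda$, which satisfies $\varphi''=\nu^2\varphi$ and $e^{\nu\tau}\leq\varphi\leq1$. Multiplying (\ref{log}) by $\varphi$ and integrating gives
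\[
f(0)\,\nu\tanh\nu\lambda=x\int e^{2\tau}f\varphi\,d\tau\leq \tfrac12xf(0),
\]
which is the lower bound. The Rayleigh quotient of $\varphi$ is $\nu\tanh\nu\lambda/\int e^{2\tau}\varphi^2d\tau$, and $\varphi\geq e^{\nu\tau}$ gives the upper bound.

\subsection{The propagator as a superposition of helices}

Consider an infinitely long cylinder. As is usual in winding problems, we condition on the radial motion. Let $\rho_s$ be the diffusion generated by $\Delta_r$ and reflected at both walls, and let $\mathbb E_r$ be the average over its paths starting from $r$. To each path attach
\begin{equation}
\frac1{\ell_t^2}=\frac1t\int_0^t\frac{ds}{\rho_s^2},\qquad \sigma_t=t\,G(\ell_t).
\end{equation}
Almost surely $R_0<\ell_t<R_1$. For the initial condition $T_n=g(r)\delta(z)$, the Feynman--Kac formula gives the Fourier transform in $z$ as
\begin{equation}
\hat T_n=\mathbb E_r\!\left[g(\rho_t)\,e^{-tk^2-t(n-\beta k)^2/\ell_t^2}\right]
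=\mathbb E_r\!\left[g(\rho_t)\,e^{-n^2t/(\beta^2+\ell_t^2)}\,e^{-\sigma_t[k-n\gamma(\ell_t)]^2}\right].
\label{FK}
\end{equation}
Inverting the Gaussian,
\begin{equation}
T_n(t,r,z)=\mathbb E_r\!\left[g(\rho_t)\,e^{-n^2t/(\beta^2+\ell_t^2)}\,
\frac{e^{-z^2/4\sigma_t}}{\sqrt{4\pi\sigma_t}}\;e^{in\gamma(\ell_t)z}\right].
\label{prop}
\end{equation}
Each radial path contributes a perfect helix of pitch $P(\ell_t)$, with a nonnegative weight when $g\geq0$.

\section{Results and discussion}

\subsection{The pitch at finite time}

Take the infinite cylinder, initially at $T=0$, and add to (\ref{heat}) a source $S(t,r)\chi(\theta)\delta(z)$ with $S\geq0$ bounded and not identically zero before the time of observation. A heater covering half of a section is an example. Fix $n\geq1$ such that the Fourier coefficient $\chi_n$ is not zero.

\emph{At every time and every radius, all maxima of the axial spectrum $|\hat T_n|$ lie at wavenumbers $n\gamma(\ell)$ with $R_0<\ell<R_1$. Moreover, whenever $n|z|[\gamma(R_0)-\gamma(R_1)]<\pi$, the harmonic $T_n$ does not vanish, and its phase relative to the heater is $n\gamma(\ell)z$ for some $\ell\in(R_0,R_1)$. In both senses the pitch satisfies}
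\begin{equation}
b+\frac{4\pi^2R_0^2}{b}<P<b+\frac{4\pi^2R_1^2}{b}.
\label{window}
\end{equation}

Indeed, by Duhamel's formula, $T_n/\chi_n$ is a time integral of expressions (\ref{prop}) with $g\geq0$. Its spectrum is therefore a positive mixture of Gaussians centred in $(n\gamma(R_1),n\gamma(R_0))$. Such a mixture has positive slope up to the left end of this interval and negative slope from its right end onwards. In real space, $T_n/\chi_n$ is a positive mixture of phases $e^{in\gamma(\ell)z}$. Under the stated condition these lie in a sector of opening less than $\pi$. That sector is convex, so it contains the mixture.

For $n=1$ the condition on $z$ covers at least $(\beta^2+R_0^2)/[2(R_1^2-R_0^2)]$ turns of the helix. Both bounds in (\ref{window}) become equalities in the limit of a thin shell.

\subsection{Finite cylinder with arbitrary heating}

We turn to the geometry of Ref.~\cite{MMBF}, $0<z<h$. The top face may be adiabatic, held at a uniform temperature, or cooled according to Newton's law. Nothing is assumed about the heater except that it is confined to $z\leq z_0<h$. It may impose a temperature or a flux, on part of the base or on part of a radial plane.

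Let $U$ be any of the following fields: a steady state; an eigenmode of the relaxation, such as the one that dominates at late times; or the time-lapse picture $\int_0^\infty e^{-st}T\,dt$, with $s>0$, of an evolution that starts from a uniform temperature. In each case the harmonics $n\geq1$ obey (\ref{heat}) above the heater, with $\partial_t$ replaced by a real number $s$. Define the mean twist rate at height $z$ as the average of $\partial_z\phi$ with weight $G|U_n|^2r\,dr$:
\begin{equation}
\bar k(z)=\frac{\mathrm{Im}\int G\,U_n^*\,\partial_zU_n\,r\,dr}{\int G\,|U_n|^2\,r\,dr}.
\end{equation}

\emph{At every height $z_0<z<h$ where $U_n$ is not identically zero,}
\begin{equation}
\frac{2\pi n}{\bar k(z)}=2\pi\left(\beta+\frac{\ell[U_n(\cdot,z)]^2}{\beta}\right).
\label{noether}
\end{equation}
\emph{In particular this pitch obeys (\ref{window}).}

This is the conservation law associated with rotational symmetry. Put $\mathcal D=\partial_z-in\gamma$. The weak form of the equation is
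\[
\iint\left[\partial_rV^*\,\partial_rU_n+G\,(\mathcal DV)^*\,\mathcal DU_n
+\Big(\frac{n^2}{r^2+\beta^2}+s\Big)V^*U_n\right]r\,dr\,dz+\alpha\int_{z=h}V^*U_n\,r\,dr=0,
\]
where $\alpha$ is real, and the last term is present only for Newton cooling. Choose $V=\psi(z)U_n$, with $\psi$ real and vanishing for $z\leq z_0$. This is admissible for all three top conditions, whatever the value of $\psi(h)$. The imaginary part reads
\[
\int\psi'(z)\left(\mathrm{Im}\int G\,U_n^*\,\mathcal DU_n\,r\,dr\right)dz=0 .
\]
Since $\psi'$ is arbitrary on $(z_0,h)$, the inner integral vanishes there. As $G\gamma=\beta/r^2$, we find
\[
\bar k=\frac{n\beta\int|U_n|^2r^{-1}dr}{\int(1+\beta^2/r^2)|U_n|^2\,r\,dr}=n\gamma(\ell[U_n]),
\]
which is (\ref{noether}).

The relative excess of the pitch over $b$ is less than $R_1^2/\beta^2$. This accounts for the observations of Ref.~\cite{MMBF}. The radii are not quoted there, but for $R_1=1$ the excess is below $7\%$ at $\beta=4$ and below $2\%$ at $\beta=8$. For a weak defect, on the other hand, the second term of (\ref{pitch}) dominates. The pitch then varies as $1/b$ and the helix straightens as $b\to0$, whereas the law $P=b$ would make it infinitely tight.

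\subsection{The pitch selected at long times}
\label{sec:long}

Let the infinite cylinder relax freely from an initial field with $\int\|T(0,\cdot,z)\|dz<\infty$, where $\|\cdot\|$ is the $L^2$ norm on a section. Errors below are measured in this norm and are uniform in $z$. The pattern is $T-\bar T$, where the bar denotes the average over $\theta$.

The slowest mode with given $n$ and $k$ decays at the rate $\Gamma_n(k)=k^2+\mu(n-\beta k)$. For $n\geq2$ the monotonicity of $\mu$ gives $\Gamma_n(k)>\Gamma_1(k/n)$ and $\Gamma_n(k)\geq\Gamma_2(2k/n)$. The higher radial bands of $n=1$ are continuous in $k$ and lie strictly above $\Gamma_1$. All rates are at least $k^2$. Put $\Gamma_*=\min\Gamma_1$. There is then a $\delta>0$ such that every mode with $n\neq0$, other than the lowest band of $n=\pm1$, decays at a rate at least $\max(k^2,\Gamma_*+2\delta)$. Integrating over $k$,
\begin{equation}
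T-\bar T=2\,\mathrm{Re}\left[e^{i\theta}I\right]+O\big(e^{-(\Gamma_*+\delta)t}\big),\qquad
I=\int\frac{dk}{2\pi}\,A(k)\,f_{1-\beta k}(r)\,e^{ikz-t\Gamma_1(k)} .
\label{I}
\end{equation}
Here $A(k)=\int f_{1-\beta k}\hat T_1(0,r,k)\,r\,dr$ is bounded and continuous. This reduction also holds for the line defect. We assume that $A$ does not vanish at the minimum of $\Gamma_1$; by (\ref{FK}) this is the case for a pulse from the heater described above.

In terms of $\nu=1-\beta k$, we have to minimize
\begin{equation}
F(\nu)=\frac{(1-\nu)^2}{\beta^2}+\mu(\nu).
\label{F}
\end{equation}
Any minimizer $\nu_*$ lies in $[0,1)$, because $\mu$ is even and $\dot\mu>0$ for $\nu>0$. The corresponding wavenumber is $k_*=(1-\nu_*)/\beta$, and the pitch is
\begin{equation}
P_*=\frac{b}{1-\nu_*}.
\end{equation}
Comparing the values of $F$ at the minimizers for two different $\beta$ shows that $\nu_*$ does not increase with $\beta$.

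\emph{For $R_0>0$ and all but finitely many $\beta$, the minimizer is unique and nondegenerate, and}
\begin{equation}
I=e^{ik_*z-\Gamma_*t}\left[A(k_*)f_{\nu_*}(r)\frac{e^{-z^2/4D_*t}}{\sqrt{4\pi D_*t}}+o(t^{-1/2})\right],
\label{gauss}
\end{equation}
\emph{with $D_*=\Gamma_1''(k_*)/2$. The pitch is $P_*=P(\ell[f_{\nu_*}])>b$.}

Since $\dot\mu(0)=0$, we have $\dot F(0)<0$, so $\nu_*$ is an interior critical point. By (\ref{HF}), $\dot F=0$ means $\nu_*=\ell^2/(\ell^2+\beta^2)$ with $\ell=\ell[f_{\nu_*}]$, which is the stated pitch. For uniqueness, write the critical point equation as $\Phi(\nu)=\beta^{-2}$, with $\Phi=\dot\mu/[2(1-\nu)]$. The derivative $\dot\Phi$ has the sign of
\begin{equation}
\Psi=(1-\nu)\ddot\mu+\dot\mu ,
\end{equation}
and $\ddot F=\Psi/(1-\nu)$ at a critical point. The function $\Psi$ is analytic on $[0,1]$ and positive at $\nu=1$, so it has finitely many zeros. Degenerate critical points thus occur for finitely many $\beta$, and the others form finitely many branches on disjoint intervals of $\nu$. Along a branch, $dF/d\beta^{-2}=(1-\nu)^2$. These slopes are strictly ordered between branches, so two branches give the same value of $F$ for at most one $\beta$. Outside these exceptional values, $\Gamma_1(k)-\Gamma_*$ is bounded below by a positive multiple of $(k-k_*)^2$. Setting $k=k_*+q/\sqrt t$ in (\ref{I}) and using dominated convergence gives (\ref{gauss}).

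As $\beta\to\infty$, $\nu_*\to0$ and $f_{\nu_*}$ becomes uniform. The leading correction to the law of Ref.~\cite{MMBF} is therefore
\begin{equation}
P_*-b\sim\frac{2\pi^2(R_1^2-R_0^2)}{b\,\ln(R_1/R_0)} .
\end{equation}

\subsection{Locking transition for a line defect}

For a line defect, $f_\nu\propto J_{|\nu|}(jr/R_1)$ and $x=j^2$, where $j$ is the first positive zero of $J'_{|\nu|}$. The equation for $j$ is, for $\nu>0$,
\[
\sum_{m\geq0}\frac{(\nu+2m)(-x/4)^m}{m!\,(\nu+1)\cdots(\nu+m)}=0 .
\]
The implicit function theorem at $\nu=x=0$ gives
\begin{equation}
x=2|\nu|+\tfrac32\nu^2+O(|\nu|^3),
\label{cusp}
\end{equation}
and $f_\nu$ tends in $L^2$ to the constant $f_0$. The band now has a cusp at $\nu=0$, which can hold the minimum of $F$ over a whole range of $\beta$.

\emph{For a line defect, $P_*=b$ if and only if $\beta\geq R_1$. More precisely:}
\begin{enumerate}
\item[--] \emph{for $\beta>R_1$, with $c_\pm=2\beta/R_1^2\pm2/\beta$,}
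\begin{equation}
I=e^{iz/\beta-t/\beta^2}\left[\frac{A(1/\beta)f_0}{2\pi}\left(\frac1{c_-t+iz}+\frac1{c_+t-iz}\right)+o(t^{-1})\right];
\label{locked}
\end{equation}
\item[--] \emph{for $\beta=R_1$,}
\begin{equation}
I=e^{iz/\beta-t/\beta^2}\left[\frac{A(1/\beta)f_0}{2\pi\sqrt t}\int_0^\infty e^{-iqz/\sqrt t-5q^2/2}\,dq+o(t^{-1/2})\right];
\label{critical}
\end{equation}
\item[--] \emph{for every $\beta<R_1$, the Gaussian form (\ref{gauss}) holds, the pitch $P_*>b$ is analytic in $\beta$, and near the threshold}
\begin{equation}
\frac{P_*}{b}=1+\frac45\left(1-\frac{\beta}{R_1}\right)+O\!\left(\Big(1-\frac\beta{R_1}\Big)^2\right).
\label{onset}
\end{equation}
\end{enumerate}

Suppose first that $\beta\geq R_1$. The lower bound in (\ref{bounds}) gives, for all real $\nu$,
\begin{equation}
F(\nu)-F(0)\geq\frac{2|\nu|}{R_1^2}-\frac{2\nu}{\beta^2}+\frac{\nu^2}{\beta^2}.
\label{dom}
\end{equation}
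Hence $\nu_*=0$ is the only minimizer. If $\beta>R_1$, set $\nu=q/t$ in (\ref{I}). By (\ref{cusp}), $t[F(\nu)-F(0)]$ tends to $c_-q/\beta$ for $q>0$ and to $c_+|q|/\beta$ for $q<0$. Inequality (\ref{dom}) provides domination, and the two half-lines give the two terms of (\ref{locked}). If $\beta=R_1$, the half-line $\nu<0$ contributes $O(1/t)$ to the bracket, while $F(\nu)-F(0)=5\nu^2/2R_1^2+O(\nu^3)$ for $\nu>0$. Setting $\nu=R_1q/\sqrt t$ gives (\ref{critical}).

Suppose now that $\beta<R_1$. Then $\dot F(0^+)<0$, so $\nu_*>0$. We claim that $x(\nu)$ is convex on $[0,1]$. It follows that $\ddot F\geq2/\beta^2$ there, so the minimizer is unique, nondegenerate and analytic in $\beta$, and (\ref{gauss}) follows as before. Near the threshold, $\dot F=0$ reads $2(1-\nu)R_1^2/\beta^2=2+3\nu+O(\nu^2)$, which gives (\ref{onset}).

It remains to prove the claim. (The analogous convexity for zeros of $J_\nu$ itself is due to Elbert and Laforgia~\cite{Elbert}.) Let $0<\nu\leq1$. The recurrence relations give
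\[
\frac{d}{dy}\big(J_\nu^2+J_{\nu+1}^2\big)=\frac2y\big[\nu J_\nu^2-(\nu+1)J_{\nu+1}^2\big].
\]
Summing over the orders $\nu,\nu+1,\dots$ and integrating,
\[
2\nu\int_0^jJ_\nu(y)^2\,\frac{dy}{y}=J_\nu(j)^2+2\sum_{m\geq1}J_{\nu+m}(j)^2 .
\]
Since $J_\nu'(j)=0$, Lommel's integral is $\int_0^1J_\nu(jr)^2r\,dr=\frac12(1-\nu^2/x)J_\nu(j)^2$. Equation (\ref{HF}) becomes
\begin{equation}
\dot x=\frac{2}{1-\nu^2/x}\Big[1+2\sum_{m\geq1}(p_1\cdots p_m)^2\Big],\qquad
p_m=\frac{J_{\nu+m}(j)}{J_{\nu+m-1}(j)} .
\label{xdot}
\end{equation}
We show that every ingredient on the right is nondecreasing in $\nu$.

First, $p_1^2=\nu^2/x$. This is nondecreasing because $\nu\dot\mu=2\nu^2/\ell[f_\nu]^2\leq2\mu$.

Next, for $m\geq2$, $p_m$ is the value of the continued fraction generated by $p_m=1/(d_m-p_{m+1})$, with $d_m=2(\nu+m)/j$ (Ref.~\cite{Watson}, \S5.6). By (\ref{bounds}), $j\leq2$, so $d_m\geq2$. All convergents therefore lie in $(0,1)$ and decrease when any $d_m$ increases. It is thus enough to show that each $d_m$ is nonincreasing in $\nu$, that is, $(\nu+m)\dot x\geq2x$. Now (\ref{xdot}) gives $\dot x\geq2x/(x-\nu^2)$, and (\ref{bounds}) gives $x-\nu^2\leq\nu^2+2\nu\leq\nu+2$. This proves the claim.

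The two phases differ in more than their pitch. Below the threshold the envelope is Gaussian, with width $\sqrt t$ and height $t^{-1/2}$. Above it the envelope has algebraic tails, width $t$ and height $t^{-1}$, and it is set by two velocities $c_\pm$. The smaller one vanishes at the transition.

\subsection{Influence of the core radius}

\emph{As $R_0\to0$, $P_*$ tends to the value for the line defect. For $\beta>R_1$ the approach is logarithmic:}
\begin{equation}
\frac{P_*}{b}-1\sim\frac{y_*}{\ln(R_1/R_0)},\qquad \tanh y_*+\frac{y_*}{\cosh^2y_*}=\frac{R_1^2}{\beta^2}.
\label{round}
\end{equation}
\emph{If $R_1\leq9R_0$, $P_*$ is analytic in $\beta>0$. If $R_1/R_0$ is large enough, $P_*$ has a jump as a function of $\beta$.}

For the first statement, fix $0<\nu\leq1$ and put $\epsilon=R_0/R_1$. The eigenvalue equation for $j=\sqrt x$ is
\[
J_\nu'(j)=Y_\nu'(j)\,J_\nu'(\epsilon j)/Y_\nu'(\epsilon j)=O(\epsilon^{2\nu}).
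\]
For small $\epsilon$, (\ref{bounds}) confines $j$ to a compact subset of $(0,3)$, and the only zero of $J'_\nu$ in $(0,3)$ is the first. So $\mu$ converges pointwise. It is monotonic with a continuous limit, so it converges uniformly on $[0,1]$, and the minimizers converge too.

To get (\ref{round}), note that $F(\nu_*)\leq F(0)$ and (\ref{bounds}) imply $\tanh\nu_*\lambda\leq R_1^2/\beta^2<1$, so $\nu_*\lambda$ stays bounded. Again by (\ref{bounds}), uniformly for bounded $y$,
\begin{equation}
\lambda\,x(y/\lambda)\to2y\tanh y .
\label{scal}
\end{equation}
Thus $\nu_*\lambda$ tends to the minimizer of $y\tanh y-yR_1^2/\beta^2$. This minimizer is unique, since the derivative of $y\tanh y$ rises from $0$ to a maximum and then decreases to $1$.

The jump also follows from (\ref{scal}). In the variable $\xi=\nu-\nu^2/2$ we have $F=\mu+(1-2\xi)/\beta^2$. A point at which the graph of $\mu$ against $\xi$ lies strictly above one of its chords is therefore never a minimizer. Now $\lambda\xi\to y$, and $y\tanh y$ is strictly concave on $[2,4]$. For large $\lambda$, the value $\nu=3/\lambda$ is thus never selected. But $\nu_*=\ell^2/(\ell^2+\beta^2)$ decreases from $1$ to $0$ as $\beta$ runs from $0$ to $\infty$, so it jumps across this value. The exceptional $\beta$ of section~\ref{sec:long} do occur.

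Finally we show that $\Psi>0$ on $[0,1]$ when $\lambda<9/4$, which covers $R_1\leq9R_0$. The function $\Phi$ then has a positive derivative, and there is a single analytic branch. By (\ref{log}), $u=f'/f$ obeys $u'+u^2=\nu^2-xe^{2\tau}$ and vanishes at both ends. Differentiating in $\nu$,
\[
(f^2\dot u)'=(2\nu-\dot xe^{2\tau})f^2,\qquad (f^2\ddot u)'=(2-2\dot u^2-\ddot xe^{2\tau})f^2 .
\]
Normalize $\int e^{2\tau}f^2d\tau=1$, and put $N(\tau)=\int_{-\lambda}^\tau f^2$ and $N=N(0)$. Integration gives $\dot x=2\nu N$ and $\ddot x=2N-2\int\dot u^2f^2d\tau$. Also $0\leq f^2\dot u\leq2\nu N(\tau)$, because $(f^2\dot u)'$ changes sign once, from positive to negative. Since $f$ increases, $N(\tau)$ is at most $(\tau+\lambda)f^2$ and at most $(\tau+\lambda)N/\lambda$. Hence $\int\dot u^2f^2d\tau\leq\frac43\nu^2\lambda^2N$, and
\[
R_1^2\Psi\geq2N\left[1-\tfrac43\nu^2(1-\nu)\lambda^2\right]\geq2N\left(1-\tfrac{16}{81}\lambda^2\right)>0 .
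\]

\subsection{Arbitrary cross-sections and several dislocations}

Let the section be a smooth, bounded, connected domain $\Omega$ of area $|\Omega|$, with adiabatic walls. Let it be pierced at finitely many interior points by line defects of Burgers vectors $m_ab$, where the $m_a$ are nonzero integers, and put $M=\sum_a|m_a|$. The metric is that of the plane plus $(dz+\beta\,d\Theta)^2$, with $\Theta=\sum_am_a\theta_a$ and $(r_a,\theta_a)$ polar coordinates around defect $a$.

For each integer $n\geq1$, the helical field $e^{in(\Theta+z/\beta)-n^2t/\beta^2}$ is an exact solution. The question is whether it outlives the modes of neighbouring wavenumber. Let $\Gamma(k)$ be the smallest decay rate at wavenumber $k$.

\emph{The wavenumber $2\pi n/b$ is a strict local minimum of $\Gamma$ if}
\begin{equation}
Mb^2>4\pi n\,|\Omega|,
\label{general}
\end{equation}
\emph{and it is not a local minimum if $Mb^2<4\pi n|\Omega|$.} The criterion involves neither the shape of the section nor the positions of the defects. For a disk with $M=n=1$ it reads $\beta>R_1$.

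To see this, write the field as $v\,e^{in\Theta+ikz}$, with $\nu=n-\beta k$. Then $\Gamma=k^2+\mu_\Omega(\nu)$, where $\mu_\Omega$ is the minimum of $\int_\Omega|(\nabla+i\nu\nabla\Theta)v|^2$ over normalized $v$. This is an Aharonov--Bohm eigenvalue of the kind studied in Ref.~\cite{CPS}. Since $k^2=(n^2-2n\nu+\nu^2)/\beta^2$, the statement follows from
\begin{equation}
\mu_\Omega(\nu)=\frac{2\pi M}{|\Omega|}|\nu|+o(\nu).
\label{small}
\end{equation}
This expansion is the spectral counterpart of the Cauchy winding law on a compact surface~\cite{Franchi}, and we give a direct proof.

Fix disjoint disks $r_a<\eta$ inside $\Omega$. The trial function $\prod_a\min(1,r_a/\eta)^{|m_a\nu|}$ has energy $2\pi M|\nu|+O(\nu^2)$, and its squared norm tends to $|\Omega|$. This is the upper bound.

For the lower bound, let $v$ be a minimizer and let $|m_a\nu|\leq1/2$ for all $a$. In disk $a$, remove the other defects by a smooth phase and expand the result as $\sum_pg_p(r)e^{ip\theta_a}$. With $\omega=|p+m_a\nu|\geq|m_a\nu|$,
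\[
\int_0^\eta\Big(|g_p'|^2+\frac{\omega^2}{r^2}|g_p|^2\Big)r\,dr\geq\omega\int_0^\eta\big(|g_p|^2\big)'dr=\omega|g_p(\eta)|^2 ,
\]
because finite energy forces $g_p(0)=0$. The energy in the disk is therefore at least $|m_a\nu|\int_0^{2\pi}|v(\eta,\theta_a)|^2d\theta_a$. By the diamagnetic inequality, $\int|\nabla|v||^2\leq\mu_\Omega\to0$. The Poincar\'e inequality then shows that $|v|\to|\Omega|^{-1/2}$ in $H^1(\Omega)$, and so in $L^2$ on each circle. Summing over the disks gives (\ref{small}).

\section{Angular momentum transfer}

The angular momentum density of the heat flow introduced in Ref.~\cite{MMBF} is $L_{\hat z}=-\kappa(\partial_\theta T-\beta\partial_zT)$. Averaging over $\theta$, and using $\bar q^z=-\kappa G\partial_z\bar T$, we obtain
\begin{equation}
\bar L_{\hat z}=-\frac{\beta r^2}{\beta^2+r^2}\,\bar q^z=-\frac{2\pi r^2}{P(r)}\,\bar q^z
\end{equation}
at all times and for all boundary conditions. The angular momentum per unit of transported heat is fixed by the pitch function (\ref{pitch}), and it is largest when $\beta=r$.

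Consider now the finite cylinder with an adiabatic top, initially at $T=0$, which receives a flux $q^z=w(t,r,\theta)\geq0$ through its base. This includes a fixed hot temperature on any part of an otherwise adiabatic base, since the maximum principle makes the resulting inflow nonnegative.

\emph{The volume integral $\mathcal L$ of $L_{\hat z}$ is}
\begin{equation}
\mathcal L(t)=-\beta\int_0^tds\iint w(t-s,r,\theta)\,K(s,r)\,r\,dr\,d\theta,\qquad
K(s,r)=\frac4h\sum_{p\ \mathrm{odd}}\mathbb E_r\big[e^{-p^2\pi^2\sigma_s/h^2}\big].
\label{Ltot}
\end{equation}

Indeed, $\mathcal L=2\pi\kappa\beta\int[\bar T(z=h)-\bar T(z=0)]\,r\,dr$. The coefficients $a_p=\int_0^h\bar T\cos(p\pi z/h)\,dz$ obey
\[
\partial_ta_p=\Delta_ra_p-(p\pi/h)^2G\,a_p+\bar w/\kappa ,
\]
and $\bar T(z=0)-\bar T(z=h)=(4/h)\sum_{p\ \mathrm{odd}}a_p$. Duhamel's formula, the symmetry of the semigroup in $L^2(r\,dr)$ and the Feynman--Kac formula give (\ref{Ltot}).

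The kernel $K$ is positive. Since $sG(R_1)<\sigma_s<sG(R_0)$ and $\sum_{p\ \mathrm{odd}}p^{-2}=\pi^2/8$, it also satisfies
\begin{equation}
\frac{h}{2G(R_0)}<\int_0^\infty K(s,r)\,ds<\frac{h}{2G(R_1)} .
\end{equation}
Three consequences follow.

First, the sign of $\mathcal L$ is opposite to that of $\beta$ at all times and for every such heater, as observed in Ref.~\cite{MMBF}.

Second, for a time-independent flux of total power $W$, $|\mathcal L|$ increases with time to a nonzero limit:
\begin{equation}
|\mathcal L(t)|\nearrow\frac{Wh}{2}\,\frac{\beta\ell^2}{\beta^2+\ell^2}<\frac{WhR_1}{4},
\end{equation}
for some $\ell\in(R_0,R_1)$. The angular momentum is not a transient in this case. It tends to zero both as $\beta\to0$ and as $\beta\to\infty$, uniformly in time, so its dependence on $\beta$ cannot be monotonic. The constant $1/4$ is sharp, since it is approached by a thin shell with $\beta=R_1$.

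Third, if the total heat $Q$ absorbed is finite, as it is for a fixed temperature, then
\begin{equation}
\int_0^\infty\mathcal L\,dt=-\frac{Qh}{2}\,\frac{\beta\ell^2}{\beta^2+\ell^2}
\end{equation}
for some $\ell\in(R_0,R_1)$, however the heat is supplied.

\section{Concluding remarks}

The pitch of the pattern results from a competition. Axial diffusion favours long wavelengths, while diffusion around the defect favours the wavenumber $2\pi/b$. With a finite core, a small detuning $\nu$ costs a decay rate of order $\nu^2$, and the pitch exceeds $b$ as in (\ref{pitch}). With a line defect it costs a rate of order $|\nu|$, and the pitch locks to $b$ once $\beta\geq R_1$.

The statements above have different ranges. The pointwise result at finite time concerns the infinite cylinder. In the finite cylinder, (\ref{noether}) applies to steady states, relaxation modes and time-lapse pictures, and we have not proved it for an instantaneous transient profile. The locking transition concerns free relaxation, and for a general section (\ref{general}) is a statement about neighbouring wavenumbers only.

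Locking requires a Burgers vector at least as large as the circumference of the cylinder. Atomic crystals, for which $b\ll R_1$, lie in the opposite regime, where the pitch varies as $1/b$. A quantitative application to free whiskers would also have to include the Eshelby twist~\cite{Eshelby}, which is absent from the metric used here and in Ref.~\cite{MMBF}.

\begin{thebibliography}{99}
\bibitem{Fumeron} S. Fumeron, E. Pereira and F. Moraes, Int. J. Therm. Sci. \textbf{67}, 64 (2013).
\bibitem{Bausch} R. Bausch, R. Schmitz and \L. A. Turski, Phys. Rev. Lett. \textbf{73}, 2382 (1994).
\bibitem{Galtsov} D. V. Gal'tsov and P. S. Letelier, Phys. Rev. D \textbf{47}, 4273 (1993).
\bibitem{MMBF} A. Manapany, L. Moueddene, B. Berche and S. Fumeron, \emph{Diffusion in the presence of a chiral topological defect}, Eur. Phys. J. B \textbf{95} (2022), doi:10.1140/epjb/s10051-022-00384-z; arXiv:2207.12951.
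\bibitem{Pontual} I. Pontual and F. Moraes, \emph{Casimir effect around a screw dislocation}, arXiv:cond-mat/9607110.
\bibitem{Inomata} A. Inomata, G. Junker and J. Raynolds, J. Phys. A \textbf{45}, 075301 (2012).
\bibitem{Gurarie} V. Gurarie and A. E. Lobkovsky, \emph{Tracer diffusion in a dislocated lamellar system}, arXiv:cond-mat/0110529.
\bibitem{Spitzer} F. Spitzer, Trans. Amer. Math. Soc. \textbf{87}, 187 (1958).
\bibitem{Franchi} J. Franchi, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{27}, 445 (1991).
\bibitem{Comtet} A. Comtet, J. Desbois and C. Monthus, J. Stat. Phys. \textbf{73}, 433 (1993).
\bibitem{Wen} H. Wen and J.-L. Thiffeault, \emph{Winding of a Brownian particle around a point vortex}, arXiv:1810.13364.
\bibitem{Geng} X. Geng and G. Iyer, \emph{Long time asymptotics of heat kernels and Brownian winding numbers on manifolds with boundary}, arXiv:1804.00368.
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators} (Springer, Berlin, 1976), Chap. VII.
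\bibitem{Watson} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed. (Cambridge University Press, 1944).
\bibitem{Elbert} \'A. Elbert and A. Laforgia, SIAM J. Math. Anal. \textbf{15}, 206 (1984).
\bibitem{CPS} B. Colbois, L. Provenzano and A. Savo, \emph{Isoperimetric inequalities for the magnetic Neumann and Steklov problems with Aharonov-Bohm magnetic potential}, arXiv:2201.11100.
\bibitem{Eshelby} J. D. Eshelby, J. Appl. Phys. \textbf{24}, 176 (1953).
\end{thebibliography}

\end{document}
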